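\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\begin{document}

\title[Open $q$-bosons at arbitrary coupling]
{Completeness and Gaudin norms of the Bethe Ansatz for the open $q$-boson system at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bethe Ansatz for the open $q$-boson system with four boundary parameters is shown to yield an orthogonal eigenbasis, bound states included, for all real couplings at which the inner product is positive. The norms are computed; at regular Bethe roots they are given by Gaudin's determinant. For complex couplings we determine exactly when completeness holds with multiplicities. Our proof of Gaudin's formula applies to every Weyl alcove, and it also settles the orthogonality and norm conjectures for the repulsive delta Bose gas associated with an arbitrary affine Weyl group.
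\end{abstract}

\maketitle

\section{Introduction}
The $q$-boson system \cite{BIK} is an integrable lattice counterpart of the delta Bose gas. On a ring its Bethe wave functions are Hall-Littlewood polynomials \cite{Ts,D06,Kf}. On the open lattice $\{0,1,\ldots,m\}$ they are replaced by Macdonald's hyperoctahedral Hall-Littlewood polynomials \cite{M00,DE17}. Van Diejen, Emsiz and Zurri\'an \cite{DEZ18} studied the open system with two couplings $g_\pm,c_\pm$ at each end. Their Hamiltonian is self-adjoint for all $g_\pm\in\mathbb{R}$ and $q,c_\pm\in(-1,1)$. Their main theorem states that the Bethe wave functions form a basis when
\begin{equation}\label{old}
g_\pm=a_\pm+\hat a_\pm,\quad c_\pm=a_\pm\hat a_\pm\quad\text{with}\quad q,a_\pm,\hat a_\pm\in(-1,1)\setminus\{0\}.
\end{equation}
In this repulsive regime the Bethe roots are real, and they are found by the convexity argument of Yang and Yang \cite{YY}.

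For the orthogonality of this basis we refer to \cite{DE17} (where $c_\pm=0$) and \cite{D22}, and for its interpretation in terms of a $q$-difference Toda chain to \cite{D23}. The Plancherel formula at $q=0$ is given in \cite{DE18}. To our knowledge two problems have remained open. The first is completeness outside the repulsive regime, where bound states occur and convexity is lost. The second is the norm formula of Gaudin-Korepin type \cite{G,Kp}. In the form of a determinantal expression for Christoffel weights, such a formula was checked in rank two and conjectured in general in \cite[Sec.~5]{DE21}. Its analog for the \emph{periodic} repulsive system was proved very recently by van Diejen \cite{D26}.

In this paper both problems are solved. We show that the Bethe Ansatz produces an orthogonal eigenbasis, with explicit norms, whenever the parameters are real and the inner product is positive. This covers all $g_\pm\in\mathbb{R}$ and all $q>-1$, including the attractive range $q>1$. For complex parameters we give a necessary and sufficient condition for completeness with multiplicities. In the repulsive regime our proof of the norm formula does not depend on the root system. It therefore gives the orthogonality and the norms of the periodic Macdonald spherical functions of \cite{DEZ21} in all types. It also proves the conjectures stated in \cite[Sec.~2]{E} for the delta Bose gas on a Weyl alcove. There the norm formula was known in type $A$ \cite{Kp} and in rank at most three \cite{BDM}, and the orthogonality in types $A$ and $C$ \cite{Do,DE17}.

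The argument has two steps. In the repulsive regime, Poisson summation turns a sum over Bethe roots into a series of integrals. This use of Poisson summation is due to van Diejen \cite{D26}, who evaluates the integrals in type $A$ by Hall-Littlewood orthogonality in fewer variables and a $q$-Chu-Vandermonde sum. We index the integrals by the affine Weyl group instead, and show by a separation property of alcoves that only a stabilizer subgroup contributes. Related expansions and vanishing arguments occur in \cite{HO,TW} for finite reflection groups and in \cite{LSW} for particles on a ring. In the second step the Bethe equations are written as $n$ symmetric polynomial equations, whose quotient algebra turns out to be free over the ring of parameters. All identities then carry over to arbitrary couplings, and positivity forces the solutions to be simple. This follows the philosophy of Mukhin, Tarasov and Varchenko for the Heisenberg chain \cite{MTV}; see \cite[Sec.~7]{Kf} for a quotient algebra describing periodic $q$-bosons with $q$ an indeterminate.

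Section \ref{sec2} recalls the Hamiltonian and Section \ref{sec3} states the results. Section \ref{sec4} attaches scattering amplitudes to the elements of an affine Weyl group, and Section \ref{sec5} derives the Plancherel formula from them. The algebra of the Bethe equations is analyzed in Section \ref{sec6}, and the proofs are completed in Section \ref{sec7}. The delta Bose gas is treated in Appendix \ref{appA}.

\begin{note}
Statements from \cite{DEZ18} are numbered as in the arXiv version. Arbitrary couplings are treated for the open $q$-boson system; the results for other root systems and for the continuum concern the repulsive regime only.
\end{note}

\section{$n$-Particle Hamiltonian}\label{sec2}
Fix integers $n,m\geq1$. The particle configurations form the set
\begin{equation*}
\Lambda_{n,m}:=\{\lambda\in\mathbb{Z}^n\mid m\geq\lambda_1\geq\cdots\geq\lambda_n\geq0\},\qquad D:=|\Lambda_{n,m}|=\binom{n+m}{n}.
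\end{equation*}
Let $\mathrm{m}_l(\lambda)$ be the number of indices $j$ with $\lambda_j=l$. We write $[k]_q:=1+q+\cdots+q^{k-1}$, $[k]_q!:=[1]_q\cdots[k]_q$ and $(c;q)_k:=\prod_{0\leq l<k}(1-cq^l)$. On the space $\mathcal{C}(\Lambda_{n,m})$ of complex functions, the Hamiltonian of \cite[Prp.~2.1]{DEZ18} acts by
\begin{align}\label{H}
(Hf)(\lambda)={}&\bigl(g_-[\mathrm{m}_0(\lambda)]_q+g_+[\mathrm{m}_m(\lambda)]_q\bigr)f(\lambda)\\
&+\sum_{j:\,\lambda+e_j\in\Lambda_{n,m}}(1-c_-\delta_{\lambda_j,0}\,q^{\mathrm{m}_0(\lambda)-1})[\mathrm{m}_{\lambda_j}(\lambda)]_q\,f(\lambda+e_j)\nonumber\\
&+\sum_{j:\,\lambda-e_j\in\Lambda_{n,m}}(1-c_+\delta_{\lambda_j,m}\,q^{\mathrm{m}_m(\lambda)-1})[\mathrm{m}_{\lambda_j}(\lambda)]_q\,f(\lambda-e_j),\nonumber
\end{align}
where $e_1,\ldots,e_n$ is the standard basis of $\mathbb{Z}^n$. Its coefficients are polynomials in the five parameters $q,g_\pm,c_\pm$. The associated weights are
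\begin{equation}\label{Delta}
\Delta(\lambda):=\Bigl((c_-;q)_{\mathrm{m}_0(\lambda)}(c_+;q)_{\mathrm{m}_m(\lambda)}\prod_{0\leq l\leq m}[\mathrm{m}_l(\lambda)]_q!\Bigr)^{-1}.
\end{equation}
We call the parameters \emph{unitary} if they are real and $0<\Delta(\lambda)<\infty$ for all $\lambda\in\Lambda_{n,m}$. In that case $(f,g):=\sum_\lambda f(\lambda)\overline{g(\lambda)}\Delta(\lambda)$ defines the Hilbert space $l^2(\Lambda_{n,m},\Delta)$.

Let $a_\pm,\hat a_\pm\in\mathbb{C}$ be defined, up to order, by
\begin{equation*}
p_\pm(z):=1-g_\pm z+c_\pm z^2=(1-a_\pm z)(1-\hat a_\pm z).
\end{equation*}
We will use three sets $\mathcal{D}_0\subset\mathcal{D}_{\mathrm{rep}}\subset\mathcal{D}\subset\mathbb{R}^5$ of unitary parameters $(q,g_\pm,c_\pm)$:
\begin{align*}
\mathcal{D}_0&:\quad q,a_\pm,\hat a_\pm\in(-1,1),\\
\mathcal{D}_{\mathrm{rep}}&:\quad |q|<1,\ |c_\pm|<1,\ |g_\pm|<1+c_\pm\quad(\text{i.e. }|q|,|a_\pm|,|\hat a_\pm|<1),\\
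\mathcal{D}&:\quad q>-1,\ c_\pm q^k<1\ \text{for }0\leq k<n.
\end{align*}
The set $\mathcal{D}_0$ has nonempty interior in $\mathbb{R}^5$.

\section{Main results: diagonalization and norms}\label{sec3}
For $\xi\in\mathbb{C}^n$ put $z_j:=e^{i\xi_j}$ and $x_j:=z_j+z_j^{-1}$. Let $E=(E_1,\ldots,E_n)$ be the elementary symmetric polynomials in $x_1,\ldots,x_n$. The value of a polynomial $f$ in $E$ at $E=\varepsilon\in\mathbb{C}^n$ is denoted by $f[\varepsilon]$. With $W_0$ the group of signed permutations, the hyperoctahedral Hall-Littlewood polynomials are
\begin{subequations}
\begin{equation}\label{HL}
P_\lambda(\xi):=\sum_{\sigma\in W_0}C_-(\sigma\xi)e^{i\langle\sigma\xi,\lambda\rangle},
\end{equation}
where $\langle\xi,\lambda\rangle=\sum_j\xi_j\lambda_j$ and
\begin{equation}\label{C}
C_\pm(\xi):=\prod_j\frac{p_\pm(z_j^{-1})}{1-z_j^{-2}}\prod_{j<k}\frac{(1-qz_j^{-1}z_k)(1-qz_j^{-1}z_k^{-1})}{(1-z_j^{-1}z_k)(1-z_j^{-1}z_k^{-1})}.
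\end{equation}
\end{subequations}
They are polynomials in $E$ and in $q,g_-,c_-$ with integer coefficients. In terms of the monomial symmetric polynomials $M_\nu$ in $x_1,\ldots,x_n$, one has (see \cite[\S10]{M00} and \cite[Rem.~3.4]{DEZ18})
\begin{equation}\label{tri}
P_\lambda=\Bigl((c_-;q)_{\mathrm{m}_0(\lambda)}\prod_l[\mathrm{m}_l(\lambda)]_q!\Bigr)M_\lambda+\text{a combination of the }M_\nu\text{ with }\nu<\lambda.
\end{equation}
Here $\nu\leq\lambda$ means that $\nu_1+\cdots+\nu_k\leq\lambda_1+\cdots+\lambda_k$ for all $k$, so $\lambda\in\Lambda_{n,m}$ implies $\nu\in\Lambda_{n,m}$. In particular
\begin{equation}\label{P0}
P_{0^n}=[n]_q!\,(c_-;q)_n.
\end{equation}

To write down the Bethe equations, let
\begin{equation*}
Y_j(z):=z^{m+n+1}p_-(z^{-1})p_+(z^{-1})\prod_{k\neq j}(1-qx_kz^{-1}+q^2z^{-2}).
\end{equation*}
Letting $a$ run through $a_-,\hat a_-,a_+,\hat a_+$, we have
\begin{equation}\label{ratio}
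\frac{Y_j(z_j)}{Y_j(z_j^{-1})}=z_j^{2m}\prod_a\frac{z_j-a}{1-az_j}\prod_{k\neq j}\frac{(z_jz_k-q)(z_jz_k^{-1}-q)}{(1-qz_jz_k)(1-qz_jz_k^{-1})}.
\end{equation}
The Bethe equations of \cite[Prp.~9.2]{DEZ18} say that these $n$ ratios equal $1$. We replace them by polynomial equations. Set
\begin{equation}\label{B}
b_j:=\frac{Y_j(z_j)-Y_j(z_j^{-1})}{z_j-z_j^{-1}},\qquad B_r:=\sum_{j=1}^n\frac{x_j^{n-r}\,b_j}{\prod_{k\neq j}(x_j-x_k)}\qquad(1\leq j,r\leq n).
\end{equation}
The $b_j$ are polynomials in $x$, and they are permuted along with the $x_j$. The product of $B_r$ and the Vandermonde determinant is thus an antisymmetric polynomial. Hence $B_r$ is a polynomial in $E$ and in the parameters, with integer coefficients. We define
\begin{equation}\label{X}
\mathcal{X}:=\{\varepsilon\in\mathbb{C}^n\mid B_1[\varepsilon]=\cdots=B_n[\varepsilon]=0\},\qquad J:=\det\Bigl[\frac{\partial B_r}{\partial E_s}\Bigr]_{1\leq r,s\leq n}.
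\end{equation}
Call $\xi$ \emph{regular} if the $x_j$ are distinct, and $z_j^2\neq1$ and $Y_j(z_j^{\pm1})\neq0$ for all $j$. For regular $\xi$, the condition $E(\xi)\in\mathcal{X}$ is equivalent to the usual Bethe equations.

\begin{theorem}[Diagonalization]\label{main:thm}
For all unitary parameters, the set $\mathcal{X}$ consists of exactly $\binom{n+m}{n}$ points. These points lie in $\mathbb{R}^n$, and $J$ vanishes at none of them. The Bethe wave functions
\begin{equation*}
\psi_\varepsilon(\lambda):=P_\lambda[\varepsilon]\qquad(\varepsilon\in\mathcal{X})
\end{equation*}
form an orthogonal basis of $l^2(\Lambda_{n,m},\Delta)$. They satisfy $H\psi_\varepsilon=\varepsilon_1\psi_\varepsilon$ and
\begin{equation}\label{norm}
(\psi_\varepsilon,\psi_\varepsilon)=\Delta(m^n)\,\psi_\varepsilon(m^n)\,J[\varepsilon],\qquad m^n:=(m,\ldots,m).
\end{equation}
\end{theorem}

To relate this to the classical form of the Bethe Ansatz, let
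\begin{equation*}
u_a(\vartheta):=\frac{1-a^2}{1-2a\cos\vartheta+a^2}=-i\frac{\mathrm{d}}{\mathrm{d}\vartheta}\log\frac{e^{i\vartheta}-a}{1-ae^{i\vartheta}}.
\end{equation*}
The \emph{Gaudin matrix} $\mathcal{G}(\xi)$ has the entries
\begin{equation}\label{G}
\mathcal{G}_{jk}:=\begin{cases}2m+\sum_au_a(\xi_j)+\sum_{l\neq j}\bigl(u_q(\xi_j+\xi_l)+u_q(\xi_j-\xi_l)\bigr)&\text{if }k=j,\\ u_q(\xi_j+\xi_k)-u_q(\xi_j-\xi_k)&\text{if }k\neq j.\end{cases}
\end{equation}
For $|a|<1$ and $\vartheta\in\mathbb{R}$ put $v_a(\vartheta):=\int_0^\vartheta u_a$. For parameters in $\mathcal{D}_{\mathrm{rep}}$ and $\mu\in\Lambda_{n,m}$, the Yang-Yang equations
\begin{equation}\label{YY}
2m\xi_j+\sum_av_a(\xi_j)+\sum_{k\neq j}\bigl(v_q(\xi_j+\xi_k)+v_q(\xi_j-\xi_k)\bigr)=2\pi(n+1-j+\mu_j)
\end{equation}
($1\leq j\leq n$) have a unique solution $\xi_\mu\in\mathbb{R}^n$; see Subsection \ref{spec}.

\begin{theorem}[Gaudin Norm Formula]\label{gaudin:thm}
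Let the parameters be unitary. If $\varepsilon=E(\xi)\in\mathcal{X}$ with $\xi\in\mathbb{C}^n$ regular, then
\begin{equation}\label{gaudin}
(\psi_\varepsilon,\psi_\varepsilon)=C_-(\xi)\,C_-(-\xi)\det\mathcal{G}(\xi).
\end{equation}
On $\mathcal{D}_{\mathrm{rep}}$ all $\xi_\mu$ are regular and $\mathcal{X}=\{E(\xi_\mu)\mid\mu\in\Lambda_{n,m}\}$. The points $E(\xi_\mu)$ extend real-analytically in the parameters to all of $\mathcal{D}$, where they remain distinct and exhaust $\mathcal{X}$.
\end{theorem}

For complex parameters $H$ may have Jordan blocks, so the points of $\mathcal{X}$ have to be counted with multiplicity. This is done by the \emph{Bethe algebra}
\begin{equation*}
\mathcal{B}:=\mathbb{C}[E_1,\ldots,E_n]/(B_1,\ldots,B_n).
\end{equation*}
To a linear functional $\phi\in\mathcal{B}^*$ we attach the wave function $\psi_\phi(\lambda):=\phi(P_\lambda)$. Evaluation at $\varepsilon\in\mathcal{X}$ gives $\psi_\varepsilon$. At a multiple point one obtains, in addition, derivatives of $\psi_\varepsilon$ with respect to $\varepsilon$.

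\begin{theorem}[Complex Couplings]\label{complex:thm}
Let $q,g_\pm,c_\pm\in\mathbb{C}$. The map $\phi\mapsto\psi_\phi$ from $\mathcal{B}^*$ to $\mathcal{C}(\Lambda_{n,m})$ is bijective if and only if
\begin{equation}\label{nondeg}
[n]_q!\,(c_-;q)_n\neq0.
\end{equation}
In that case $H\psi_\phi=\psi_{\phi(E_1\,\cdot\,)}$. In particular, $\det(u-H)=\prod_{\varepsilon\in\mathcal{X}}(u-\varepsilon_1)^{d_\varepsilon}$, where $d_\varepsilon$ is the multiplicity of the solution $\varepsilon$.
\end{theorem}

\begin{remark}
Under condition \eqref{nondeg}, the rule $H_r\psi_\phi:=\psi_{\phi(E_r\,\cdot\,)}$ defines commuting operators $H_1=H,H_2,\ldots,H_n$. Their joint eigenfunctions are precisely the multiples of the $\psi_\varepsilon$, $\varepsilon\in\mathcal{X}$. On the domain \eqref{old} they coincide with the quantum integrals of \cite[Thm.~9.5]{DEZ18}, since they have the same eigenbasis and eigenvalues.
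\end{remark}

\begin{remark}
The points $\varepsilon$ in Theorem \ref{main:thm} are real, but the Bethe roots $\xi_j$ need not be. The diagonal entry of $H$ at $\lambda=0^n$ is $g_-[n]_q$. If its modulus exceeds $2n$, then some eigenvalue $2\sum_j\cos\xi_j$ lies outside $[-2n,2n]$.
\end{remark}

\begin{remark}
The passage from $b_j$ to $B_r$ cannot be avoided. For $n=2$, $m=1$ and $g_\pm=c_\pm=0$ one finds
\begin{equation*}
B_1=E_1\bigl(E_1^2-(2+q)E_2-2+q^2\bigr),\qquad B_2=E_1^2-(1+q)(E_2+2-q).
\end{equation*}
For $q>-1$ the solutions are $(0,q-2)$ and $(\pm\sqrt{2+2q},q)$, with squared norms $2(1+q)$ and $4(1+q)$. The equations $b_1=b_2=0$ have the solution $x_1=x_2=0$ for every $q$. This solution is spurious for $q\neq2$, but it is needed for completeness at $q=2$.
\end{remark}

\section{Scattering amplitudes on the affine Weyl group}\label{sec4}
This section and the next deal with an arbitrary root system. Standard facts on affine Weyl groups can be found in \cite[Ch.~4]{Hu}.

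\subsection{Alcoves and phases}
Let $R$ be a reduced irreducible crystallographic root system spanning an $n$-dimensional Euclidean space $V$. We denote its Weyl group by $W_0$, its positive roots by $R^+$, its highest root by $\varphi$, its weight lattice by $\mathcal{P}$ and its coroot lattice by $\mathcal{Q}^\vee$. As in \cite{DEZ21}, we put either $\hat\alpha:=\alpha^\vee$ for all $\alpha\in R$, or $\hat\alpha:=2\alpha/\langle\varphi,\varphi\rangle$ for all $\alpha\in R$. The root system $\hat R:=\{\hat\alpha\}$ has weight lattice $\hat{\mathcal{P}}$, coroot lattice $\hat{\mathcal{Q}}^\vee$ and half-sum of positive roots $\hat\rho$. In both cases $\hat\varphi=\varphi^\vee$, $\hat{\mathcal{Q}}^\vee\subset\mathcal{P}$ and $\mathcal{Q}^\vee\subset\hat{\mathcal{P}}$.

The reflections in the hyperplanes
\begin{equation*}
V_{\alpha,k}:=\{y\in V\mid\langle\hat\alpha,y\rangle=mk\}\qquad(\alpha\in R,\ k\in\mathbb{Z})
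\end{equation*}
generate the affine Weyl group $W$. Each $w\in W$ is uniquely of the form $\tau_\kappa w'$, where $w'\in W_0$ and $\tau_\kappa$ is the translation by $m\kappa$ with $\kappa\in\hat{\mathcal{Q}}^\vee$. Every $W$-orbit meets the closure of the alcove
\begin{equation*}
A:=\{y\in V\mid0<\langle\hat\alpha,y\rangle<m\text{ for all }\alpha\in R^+\}
\end{equation*}
exactly once. The $\ell(w)$ hyperplanes separating $A$ from $wA$, oriented towards $wA$, are labeled by
\begin{equation*}
I(w):=\{(\alpha,k)\in R\times\mathbb{Z}\mid\langle\hat\alpha,y\rangle<mk<\langle\hat\alpha,wy\rangle\text{ for }y\in A\}.
\end{equation*}

Suppose that smooth, odd, increasing functions $\theta_{\alpha,k}:\mathbb{R}\to\mathbb{R}$ are given, which depend only on the $W$-orbit of $V_{\alpha,k}$. Since $\tau_\kappa$ shifts $k$ by $\langle\hat\alpha,\kappa\rangle$, only the parity of $k$ matters. Moreover, $\theta_{\alpha,0}=\theta_{\alpha,1}$ if $\langle\hat\alpha,\kappa\rangle$ is odd for some $\kappa\in\hat{\mathcal{Q}}^\vee$. Put $\theta_\alpha:=\frac12(\theta_{\alpha,0}+\theta_{\alpha,1})$. For $\xi,y\in V$ we define
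\begin{subequations}
\begin{align}
\Theta(\xi)&:=m\xi+\sum_{\alpha\in R^+}\theta_\alpha(\langle\alpha,\xi\rangle)\,\hat\alpha,\label{Theta}\\
S_w(\xi)&:=\prod_{(\alpha,k)\in I(w)}\bigl(-e^{i\theta_{\alpha,k}(\langle\alpha,\xi\rangle)}\bigr),\qquad\mathbf{e}_w(\xi,y):=S_w(\xi)e^{i\langle\xi,wy\rangle},\label{S}\\
\Psi_\xi(y)&:=\sum_{\sigma\in W_0}\mathbf{e}_\sigma(\xi,y).\label{Psi}
\end{align}
\end{subequations}

Since $\hat\alpha$ is a positive multiple of $\alpha$, the map $\Theta$ is the gradient of a $W_0$-invariant function with Hessian $\Theta'\geq m$. It is therefore a $W_0$-equivariant diffeomorphism of $V$, and
\begin{equation}\label{monotone}
\langle\Theta(\xi)-\Theta(\tilde\xi),\xi-\tilde\xi\rangle>0\qquad(\xi\neq\tilde\xi).
\end{equation}
Taking for $\tilde\xi$ the reflection of $\xi$ in $\alpha^\perp$, we see that $\langle\alpha,\Theta(\xi)\rangle$ and $\langle\alpha,\xi\rangle$ have the same sign. So $\Theta$ maps the open dominant chamber onto itself. The solutions of the \emph{Bethe equations} $\Theta(\xi)\in2\pi\hat{\mathcal{P}}$ in this chamber are
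\begin{equation}\label{nodes}
\zeta_\mu:=\Theta^{-1}\bigl(2\pi(\hat\rho+\mu)\bigr)\qquad(\mu\in\hat{\mathcal{P}}\text{ dominant}).
\end{equation}

\subsection{Unfolding and separation}
\begin{lemma}[Unfolding]\label{unfold:lem}
For $\kappa\in\hat{\mathcal{Q}}^\vee$, $w\in W$ and $\sigma\in W_0$ one has
\begin{subequations}
\begin{align}
e^{i\langle\Theta(\xi),\kappa\rangle}\mathbf{e}_w(\xi,y)&=\mathbf{e}_{\tau_\kappa w}(\xi,y),\label{unfold:a}\\
\Psi_{\sigma^{-1}\xi}(y)&=\overline{S_\sigma(\xi)}\,\Psi_\xi(y).\label{unfold:b}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
For two alcoves $A_1,A_2$, let $S(A_1,A_2;\xi)$ be the product of the factors in \eqref{S} over the hyperplanes separating them, oriented towards $A_2$. The phases are odd, so reversing an orientation inverts the factor. Hence $S(A_1,A_3;\xi)=S(A_1,A_2;\xi)S(A_2,A_3;\xi)$. The $W$-invariance of the phases gives $S(wA_1,wA_2;\xi)=S(A_1,A_2;w'^{-1}\xi)$. Together these identities yield
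\begin{equation}\label{cocycle}
S_{w\tilde w}(\xi)=S_w(\xi)\,S_{\tilde w}(w'^{-1}\xi).
\end{equation}
Since $|S_\sigma|=1$, this proves \eqref{unfold:b}.

For each $\alpha\in R$ with $\langle\hat\alpha,\kappa\rangle>0$, the set $I(\tau_\kappa)$ contains $(\alpha,k)$ for exactly $\langle\hat\alpha,\kappa\rangle$ consecutive values of $k$, and it has no other elements. The corresponding phases add up to $\langle\hat\alpha,\kappa\rangle\theta_\alpha$, because either their number is even or they are all equal. The length of $\tau_\kappa$ is even, as translations preserve orientation. Therefore $S_{\tau_\kappa}(\xi)e^{im\langle\xi,\kappa\rangle}=e^{i\langle\Theta(\xi),\kappa\rangle}$, and \eqref{unfold:a} follows from \eqref{cocycle}.
\end{proof}

Let $\Gamma_w$ be the cone of all sums $\sum_{(\alpha,k)\in I(w)}r_{\alpha,k}\,\alpha$ with $r_{\alpha,k}\geq0$.

\begin{lemma}[Separation]\label{sep:lem}
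Let $w\in W$.
\begin{itemize}
\item[(i)] If $y,\tilde y\in\overline A$ and $\tilde y-wy\in\Gamma_w$, then $\tilde y=wy=y$.
\item[(ii)] A sum $\sum_{(\alpha,k)\in I(w)}r_{\alpha,k}\,\alpha$ with $r_{\alpha,k}\geq0$ vanishes only if all $r_{\alpha,k}$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
For $(\alpha,k)\in I(w)$ we have $\langle\hat\alpha,\tilde y\rangle\leq mk\leq\langle\hat\alpha,wy\rangle$. Thus $d:=wy-\tilde y$ has a nonnegative inner product with every vector of $\Gamma_w$. If $-d\in\Gamma_w$, it follows that $d=0$. Then $y$ and $\tilde y$ are points of $\overline A$ in the same orbit, which proves (i). For $y=\tilde y\in A$ the inequalities are strict, so $\langle\alpha,d\rangle>0$ for all $(\alpha,k)\in I(w)$. This proves (ii).
\end{proof}

\section{Plancherel formula on the alcove}\label{sec5}
We now choose trigonometric phases and sum over the Bethe roots.

\subsection{Orthogonality and norms}
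Let $g_{\alpha,k},t_{\alpha,k}\in\mathbb{R}$ depend only on the $W$-orbit of $V_{\alpha,k}$. We assume that $g_{\alpha,k}=0$ unless $\alpha/2\in\mathcal{P}$, and that
\begin{equation*}
1-g_{\alpha,k}z-t_{\alpha,k}z^2=(1-az)(1-\hat az)\quad\text{with}\quad|a|,|\hat a|<1.
\end{equation*}
Set $\theta_{\alpha,k}(\vartheta):=v_a(\vartheta/2)+v_{\hat a}(\vartheta/2)$. This function is odd. It is real and increasing, because $\{a,\hat a\}$ is stable under conjugation and hence
\begin{equation*}
u_a(\vartheta)+u_{\hat a}(\vartheta)=\frac{1-|a|^2}{|1-ae^{i\vartheta}|^2}+\frac{1-|\hat a|^2}{|1-\hat ae^{i\vartheta}|^2}.
\end{equation*}
With $z=e^{i\vartheta/2}$ and the indices suppressed, we have
\begin{equation}\label{blaschke}
-e^{i\theta(\vartheta)}=\frac{t+gz-z^2}{1-gz-tz^2}=\frac{c(\vartheta)}{c(-\vartheta)},\qquad c(\vartheta):=\frac{1-gz^{-1}-tz^{-2}}{1-z^{-2}}.
\end{equation}
The function $\theta(\vartheta)-\vartheta$ has period $4\pi$. If $g=0$, then $\theta=v_t$ and it has period $2\pi$.

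Let $\mathcal{P}_m:=\mathcal{P}\cap\overline A$, and let $\hat{\mathcal{P}}_m$ be the set of dominant $\mu\in\hat{\mathcal{P}}$ with $\langle\mu,\varphi\rangle\leq m$. For $\lambda\in\mathcal{P}_m$ we define
\begin{gather*}
C(\xi):=\prod_{\alpha\in R^+}c_{\alpha,0}(\langle\alpha,\xi\rangle),\qquad P_\lambda(\xi):=\sum_{\sigma\in W_0}C(\sigma\xi)e^{i\langle\sigma\xi,\lambda\rangle},\\
W_\lambda(t):=\sum_{w\in W,\ w\lambda=\lambda}t_w,\qquad t_w:=\prod_{(\alpha,k)\in I(w)}t_{\alpha,k}.
\end{gather*}
The function $P_\lambda$ is a trigonometric polynomial, since it is the quotient of an antisymmetric one by the Weyl denominator. Macdonald's formula \cite{M72} writes the Poincar\'e polynomial $W_\lambda(t)$ as a product of factors $(1-t')^{\pm1}$, where the $t'$ are nonconstant monomials in the $t_{\alpha,k}$. As $|t_{\alpha,k}|<1$, we have $W_\lambda(t)>0$.

\begin{theorem}[Plancherel Formula]\label{planch:thm}
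For $\mu\in\hat{\mathcal{P}}_m$ the point $\zeta_\mu$ lies in
\begin{equation*}
\mathbb{A}:=\{\xi\in V\mid0<\langle\alpha,\xi\rangle<2\pi\text{ for all }\alpha\in R^+\}.
\end{equation*}
Put $N_\mu:=[\hat{\mathcal{P}}:\mathcal{Q}^\vee]\,|C(\zeta_\mu)|^2\det\Theta'(\zeta_\mu)$. Then, for $\lambda,\nu\in\mathcal{P}_m$ and $\mu,\tilde\mu\in\hat{\mathcal{P}}_m$,
\begin{subequations}
\begin{align}
\sum_{\mu\in\hat{\mathcal{P}}_m}P_\lambda(\zeta_\mu)\overline{P_\nu(\zeta_\mu)}\,N_\mu^{-1}&=\delta_{\lambda,\nu}W_\lambda(t),\label{planch:a}\\
\sum_{\lambda\in\mathcal{P}_m}P_\lambda(\zeta_\mu)\overline{P_\lambda(\zeta_{\tilde\mu})}\,W_\lambda(t)^{-1}&=\delta_{\mu,\tilde\mu}N_\mu.\label{planch:b}
\end{align}
\end{subequations}
\end{theorem}

When $g_{\alpha,k}=0$ and $t_{\alpha,k}=t_\alpha$, these are the periodic Macdonald spherical functions of \cite{DEZ21}. If moreover $R$ is of type $A$, the theorem is the main result of \cite{D26}.

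\subsection{Proof of Theorem \ref{planch:thm}}
\emph{Step 1: location of the roots.} By Schur's lemma, $\sum_{\alpha\in R^+}\langle\alpha,\eta\rangle\hat\alpha=h\eta$ for some scalar $h$ and all $\eta\in V$. Take $\eta=\varphi^\vee$ and pair with $\varphi$. Since $\langle\alpha,\varphi^\vee\rangle\in\{0,1\}$ for $\alpha\in R^+\setminus\{\varphi\}$, we get $h=\langle\hat\rho,\varphi\rangle+1$. This is an integer, because $\varphi=\hat\varphi^\vee$. The periodicity of the phases gives
\begin{equation}\label{quasi}
\Theta(\xi+2\pi\eta)=\Theta(\xi)+2\pi(m+h)\eta\qquad(\eta\in\mathcal{Q}^\vee).
\end{equation}
Thus $\Theta$ intertwines the reflections in the hyperplanes $\langle\varphi,\cdot\rangle=2\pi$ and $\langle\varphi,\cdot\rangle=2\pi(m+h)$. By \eqref{monotone}, the numbers $\langle\varphi,\xi\rangle-2\pi$ and $\langle\varphi,\Theta(\xi)\rangle-2\pi(m+h)$ then have the same sign. Hence $\zeta_\mu\in\mathbb{A}$ if and only if $\langle\hat\rho+\mu,\varphi\rangle<m+h$, that is, if and only if $\mu\in\hat{\mathcal{P}}_m$.

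\emph{Step 2: Poisson summation.} By \eqref{quasi}, $\Theta$ induces a diffeomorphism from $T:=V/2\pi\mathcal{Q}^\vee$ onto $V/2\pi(m+h)\mathcal{Q}^\vee$. The image of $2\pi\hat{\mathcal{P}}$ in the second torus is a subgroup of order $(m+h)^n[\hat{\mathcal{P}}:\mathcal{Q}^\vee]$ with annihilator $\hat{\mathcal{Q}}^\vee$. Let $Z\subset T$ be its preimage. For $F\in C^\infty(T)$, we sum the Fourier series of $(F/\det\Theta')\circ\Theta^{-1}$ over this subgroup and change variables. The result is
\begin{equation}\label{poisson}
\frac1{[\hat{\mathcal{P}}:\mathcal{Q}^\vee]}\sum_{\xi\in Z}\frac{F(\xi)}{\det\Theta'(\xi)}=\sum_{\kappa\in\hat{\mathcal{Q}}^\vee}\int_TF(\xi)e^{i\langle\Theta(\xi),\kappa\rangle}\,\mathrm{d}\xi,
\end{equation}
where $\mathrm{d}\xi$ has total mass one and the series converges absolutely. We apply this to
\begin{equation*}
F(\xi):=\Psi_\xi(\lambda)e^{-i\langle\xi,\nu\rangle}.
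\end{equation*}

\emph{Step 3: the left-hand side.} For $\sigma\in W_0$, the set $I(\sigma)$ consists of the pairs $(\alpha,0)$ with $\alpha\in\sigma R^+\setminus R^+$. By \eqref{blaschke} this gives $C(\sigma^{-1}\xi)=S_\sigma(\xi)C(\xi)$, so
\begin{equation*}
\Psi_\xi(\lambda)=P_\lambda(\xi)/C(\xi).
\end{equation*}
The function $1/C$ is continuous on $V$, and it vanishes whenever $\langle\alpha,\xi\rangle\in2\pi\mathbb{Z}$ for some root $\alpha$. Hence $F$ vanishes at such points too. The rest of $T$ is the disjoint union of the $|W_0|$ images of $\mathbb{A}$. By Step 1, the remaining points of $Z$ are therefore the $\sigma^{-1}\zeta_\mu$ with $\sigma\in W_0$ and $\mu\in\hat{\mathcal{P}}_m$, each occurring once. The function $\det\Theta'$ is $W_0$-invariant, and \eqref{unfold:b} gives
\begin{equation*}
\sum_{\sigma\in W_0}F(\sigma^{-1}\xi)=\Psi_\xi(\lambda)\overline{\Psi_\xi(\nu)}.
\end{equation*}
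So the left-hand sides of \eqref{poisson} and \eqref{planch:a} agree.

\emph{Step 4: the right-hand side.} By \eqref{unfold:a}, the right-hand side of \eqref{poisson} equals
\begin{equation}\label{images}
\sum_{w\in W}\int_TS_w(\xi)e^{i\langle\xi,w\lambda-\nu\rangle}\,\mathrm{d}\xi.
\end{equation}
The rational function of $z$ in \eqref{blaschke} is holomorphic on the closed unit disc. It takes the value $t$ at $z=0$, and it is even if $g=0$. Multiplying the Taylor series of the factors, we obtain an absolutely convergent Fourier series for $S_w$ with frequencies in $\mathcal{P}\cap\Gamma_w$. Its constant term is $t_w$, by Lemma \ref{sep:lem}(ii). The integral in \eqref{images} is the coefficient at the frequency $\nu-w\lambda$. By Lemma \ref{sep:lem}(i) it vanishes unless $\nu=w\lambda=\lambda$, and in that case it equals $t_w$. This proves \eqref{planch:a}.

\emph{Step 5: duality.} We have $|\mathcal{P}_m|=|\hat{\mathcal{P}}_m|$. Indeed, if $\hat R$ is a multiple of $R$, the two sets differ by a dilation. If $\hat R=R^\vee$, they count the solutions of $\sum_jk_jn_j\leq m$ in nonnegative integers $k_j$, where the $n_j$ are the coefficients of the highest root of $R^\vee$ and of $R$, respectively. These two lists of coefficients agree up to order. The matrix with entries $P_\lambda(\zeta_\mu)(W_\lambda(t)N_\mu)^{-1/2}$ is thus square. Its rows are orthonormal by \eqref{planch:a}, so its columns are orthonormal as well. This is \eqref{planch:b}.\qed

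\subsection{Specialization to open $q$-bosons}\label{spec}
Take $R=\{\pm e_j\pm e_k\ (j\neq k),\ \pm2e_j\}$ and $\hat\alpha=\alpha/2$. Then $\mathcal{P}=\mathcal{Q}^\vee=\mathbb{Z}^n$, $\hat{\mathcal{P}}=\frac12\mathbb{Z}^n$, $\mathcal{P}_m=\Lambda_{n,m}$ and $\hat{\mathcal{P}}_m=\frac12\Lambda_{n,m}$. The translations in $W$ form the lattice $2m\mathbb{Z}^n$, so $W$ preserves the parity of $k$ for the hyperplanes $y_j=mk$. For parameters in $\mathcal{D}_{\mathrm{rep}}$ we may therefore put
\begin{equation*}
(g_{\alpha,k},t_{\alpha,k}):=\begin{cases}(g_-,-c_-)&\text{if }\alpha=\pm2e_j\text{ and }k\text{ is even},\\(g_+,-c_+)&\text{if }\alpha=\pm2e_j\text{ and }k\text{ is odd},\\(0,q)&\text{otherwise}.\end{cases}
\end{equation*}
Now $C=C_-$, and $P_\lambda$ is the polynomial \eqref{HL}. The components of $2\Theta$ are the left-hand sides of \eqref{YY}. Hence $\xi_\mu=\zeta_{\mu/2}$ is the unique real solution of \eqref{YY}, and $[\hat{\mathcal{P}}:\mathcal{Q}^\vee]\det\Theta'=\det\mathcal{G}$. Macdonald's formula gives $W_\lambda(t)=1/\Delta(\lambda)$; see \cite[App.~C]{DEZ18}. The point $\xi_\mu$ is regular, since $\pi>\xi_1>\cdots>\xi_n>0$ on $\mathbb{A}$ and $|q|,|a_\pm|,|\hat a_\pm|<1$. Exponentiating \eqref{YY} shows that the ratios \eqref{ratio} equal $1$ at $\xi_\mu$. We have proved the following.

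\begin{corollary}[Repulsive Regime]\label{rep:cor}
For parameters in $\mathcal{D}_{\mathrm{rep}}$, each $\xi_\mu$ is regular and $E(\xi_\mu)\in\mathcal{X}$. The functions $\lambda\mapsto P_\lambda(\xi_\mu)$, $\mu\in\Lambda_{n,m}$, form an orthogonal basis of $l^2(\Lambda_{n,m},\Delta)$ with squared norms $C_-(\xi_\mu)C_-(-\xi_\mu)\det\mathcal{G}(\xi_\mu)$.
\end{corollary}

\section{The Bethe algebra}\label{sec6}
Two facts are needed to leave the repulsive regime: a continuation principle for identities that hold at the Bethe roots, and a polynomial form of Gaudin's determinant.

\subsection{Freeness and the Jacobian}
Regard the parameters as indeterminates and put
\begin{equation*}
K:=\mathbb{C}\bigl[q,g_\pm,c_\pm,1/[n]_q!\bigr],\qquad\mathcal{I}:=(B_1,\ldots,B_n)\subset K[E].
\end{equation*}

\begin{proposition}[Freeness and Continuation]\label{free:prp}\hfill
\begin{itemize}
\item[(i)] The $K$-module $K[E]/\mathcal{I}$ is free with basis $M_\lambda$, $\lambda\in\Lambda_{n,m}$.
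\item[(ii)] If $f\in K[E]$ vanishes at all points $E(\xi_\mu)$ for all parameters in $\mathcal{D}_0$, then $f\in\mathcal{I}$.
\item[(iii)] If $f\in K[E,\tilde E]$ vanishes at all pairs $(E(\xi_\mu),E(\xi_{\tilde\mu}))$ for all parameters in $\mathcal{D}_0$, then $f$ lies in the ideal generated by the $B_r[E]$ and the $B_r[\tilde E]$.
\end{itemize}
\end{proposition}

\begin{proposition}[Jacobian]\label{jac:prp}
For any complex parameters and any regular $\xi$ with $E(\xi)\in\mathcal{X}$,
\begin{equation}\label{jac}
P_{m^n}(\xi)\,J[E(\xi)]=[n]_q!\,(c_+;q)_n\,C_-(\xi)C_-(-\xi)\det\mathcal{G}(\xi).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{free:prp}}
\begin{lemma}[Reduction]\label{span:lem}
The $M_\lambda$ with $\lambda\in\Lambda_{n,m}$ span $K[E]/\mathcal{I}$ over $K$.
\end{lemma}

\begin{proof}
Degrees refer to the total degree in $x_1,\ldots,x_n$. We first show that
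\begin{equation}\label{top}
b_j=x_j^{m+1}\prod_{k\neq j}(x_j-qx_k)+\text{terms of degree less than }m+n.
\end{equation}
A term of $Y_j(z)$ of degree $d$ in the $x_k$ carries a power $z^l$ with
\begin{equation*}
m-n-1+d\leq l\leq m+n+1-d.
\end{equation*}
In $b_j$ this power is replaced by $(z_j^l-z_j^{-l})/(z_j-z_j^{-1})$. For $l>0$ the latter is a monic polynomial in $x_j$ of degree $l-1$, and it is odd in $l$. The terms with $l\leq0$ thus contribute degree at most $n-m$. Those with $l>0$ contribute degree at most $m+n$, with equality only for the terms of $z^{m+n+1}\prod_{k\neq j}(1-qx_kz^{-1})$. This gives \eqref{top}.

Next, write $\prod_{k>1}(u-x_k)=\sum_{r=1}^nf_ru^{n-r}$ with $f_r\in\mathbb{Z}[x]$. By \eqref{B} we have $b_1=\sum_rf_rB_r$. The operator
\begin{equation*}
\Pi f:=\sum_{\sigma\in S_n}\sigma\Bigl(\frac f{\prod_{j<k}(x_j-x_k)}\Bigr)
\end{equation*}
maps $K[x]$ to $K[E]$, is $K[E]$-linear, and is homogeneous of degree $-\binom n2$. Consequently $\Pi(fb_1)\in\mathcal{I}$ for every $f\in K[x]$.

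Let $\lambda$ be a partition with at most $n$ parts and $\lambda_1>m$. We choose
\begin{equation*}
f=x_1^{\lambda_1-m-1}x_2^{\lambda_2}\cdots x_n^{\lambda_n}\prod_{1<j<k}(x_j-qx_k).
\end{equation*}
By \eqref{top}, $\Pi(fb_1)$ agrees up to terms of lower degree with $\Pi\bigl(x^\lambda\prod_{j<k}(x_j-qx_k)\bigr)$. This is the ordinary Hall-Littlewood polynomial $R_\lambda(x;q)$. By \cite[Ch.~III, \S1]{M95}, it equals $\prod_{l\geq0}[\mathrm{m}_l(\lambda)]_q!\,M_\lambda$ plus a $\mathbb{Z}[q]$-combination of the $M_\nu$ of the same degree with $\nu<\lambda$. The leading coefficient is a unit of $K$. The lemma follows by induction on the degree and, within each degree, on the dominance order.
\end{proof}

For parameters in $\mathcal{D}_0$, the matrix $[P_\lambda(\xi_\mu)]_{\lambda,\mu\in\Lambda_{n,m}}$ is invertible by Corollary \ref{rep:cor}. By \eqref{tri}, so is the matrix $\mathbf{M}$ of the values of the $M_\lambda$ at the points $E(\xi_\mu)$.

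Let $f$ be as in (ii), and consider any congruence $f\equiv\sum_{\lambda\in\Lambda_{n,m}}k_\lambda M_\lambda$ modulo $\mathcal{I}$ with $k_\lambda\in K$. One exists by Lemma \ref{span:lem}. Both $f$ and $\mathcal{I}$ vanish at the $E(\xi_\mu)$, so the invertibility of $\mathbf{M}$ forces all $k_\lambda$ to vanish on $\mathcal{D}_0$. Since $\mathcal{D}_0$ contains an open subset of $\mathbb{R}^5$, all $k_\lambda$ are zero. This proves (ii), and the case $f=0$ gives the linear independence in (i). For (iii) we reduce $f$ to a combination of the products $M_\lambda[E]M_\nu[\tilde E]$ and use the invertibility of $\mathbf{M}\otimes\mathbf{M}$ in the same way.\qed

\subsection{Proof of Proposition \ref{jac:prp}}
Put $\mathcal{V}:=\prod_{j<k}(x_j-x_k)$ and $\delta:=\mathcal{V}\prod_j(z_j-z_j^{-1})$. By \eqref{B}, the vector $(B_r)$ is obtained from $(b_j)$ by applying a matrix of determinant $(-1)^{\binom n2}/\mathcal{V}$. At our point all $b_j$ vanish, and $\det[\partial E_s/\partial x_k]=\mathcal{V}$. Therefore
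\begin{equation*}
J=(-1)^{\binom n2}\mathcal{V}^{-2}\det[\partial b_j/\partial x_k].
\end{equation*}
The logarithmic derivative of \eqref{ratio} with respect to $\xi_k$ is $i\mathcal{G}_{jk}$. At our point we thus have $\partial b_j/\partial\xi_k=iY_j(z_j^{-1})\mathcal{G}_{jk}/(z_j-z_j^{-1})$. Since $\mathrm{d}x_k/\mathrm{d}\xi_k=i(z_k-z_k^{-1})$, we obtain
\begin{equation}\label{J}
J=(-1)^{\binom n2}\delta^{-2}\det\mathcal{G}(\xi)\prod_jY_j(z_j^{-1}).
\end{equation}

To compute $P_{m^n}(\xi)$, let $\xi^*:=(-\xi_n,\ldots,-\xi_1)$ and
\begin{align*}
\chi(\xi)&:=\frac{C_-(\xi)\,(z_1\cdots z_n)^m}{C_+(\xi^*)}\\
&\phantom{:}=(-1)^{n+\binom n2}\prod_jz_j^{m+n+1}\frac{p_-(z_j^{-1})}{p_+(z_j)}\prod_{j<k}\frac{1-qz_j^{-1}z_k^{-1}}{1-qz_jz_k}.
\end{align*}
This function is finite and nonzero at regular points, and it is symmetric in the $z_j$. Inverting $z_j$ divides it by the ratio \eqref{ratio}. Hence $\chi$ is constant on the $W_0$-orbit of our solution. Using \eqref{P0} with $C_+$ in place of $C_-$, we find
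\begin{equation}\label{Pm}
P_{m^n}(\xi)=\chi(\xi)\sum_{\sigma\in W_0}C_+\bigl((\sigma\xi)^*\bigr)=[n]_q!\,(c_+;q)_n\,\chi(\xi).
\end{equation}

Finally,
\begin{equation*}
\prod_jY_j(z_j^{-1})=\prod_jz_j^{-m-n-1}p_-(z_j)p_+(z_j)\prod_{j<k}(1-qz_jz_k^{-1})(1-qz_j^{-1}z_k)(1-qz_jz_k)^2.
\end{equation*}
So $\chi(\xi)\prod_jY_j(z_j^{-1})$ is $(-1)^{n+\binom n2}$ times the numerator of $C_-(\xi)C_-(-\xi)$, as written in \eqref{C}. The denominator of that product is $(-1)^n\delta^2$. Multiplying \eqref{J} and \eqref{Pm} now gives \eqref{jac}.\qed

\section{Completeness at arbitrary coupling}\label{sec7}
We use the eigenvalue equation of \cite[Thm.~3.1]{DEZ18}: for parameters in $\mathcal{D}_0$ and $\mu\in\Lambda_{n,m}$, the function $\psi(\lambda)=P_\lambda(\xi_\mu)$ satisfies $H\psi=E_1(\xi_\mu)\psi$. By Proposition \ref{free:prp}(ii) this implies
\begin{equation}\label{pieri}
\sum_{\nu\in\Lambda_{n,m}}H_{\lambda\nu}P_\nu\equiv E_1P_\lambda\pmod{\mathcal{I}}\qquad(\lambda\in\Lambda_{n,m}),
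\end{equation}
where the $H_{\lambda\nu}$ are the matrix entries of \eqref{H}.

\subsection{Proof of Theorem \ref{complex:thm}}
If \eqref{nondeg} fails, then every $\psi_\phi$ vanishes at $0^n$ by \eqref{P0}, so the map is not surjective.

Assume \eqref{nondeg}. Specializing Proposition \ref{free:prp}(i), we see that the $M_\lambda$ with $\lambda\in\Lambda_{n,m}$ form a basis of $\mathcal{B}$. The leading coefficients in \eqref{tri} are nonzero, so the $P_\lambda$ form a basis too. This says that $\phi\mapsto\psi_\phi$ is bijective. Applying $\phi$ to \eqref{pieri} gives $H\psi_\phi=\psi_{\phi(E_1\,\cdot\,)}$. The algebra $\mathcal{B}$ is the product of its local algebras at the points $\varepsilon\in\mathcal{X}$. These have dimension $d_\varepsilon$, and $E_1-\varepsilon_1$ is nilpotent on them. This gives the characteristic polynomial.\qed

\subsection{Proof of Theorem \ref{main:thm}}
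Consider the kernel
\begin{equation*}
\mathcal{K}(\varepsilon,\tilde\varepsilon):=\sum_{\lambda\in\Lambda_{n,m}}\Delta(\lambda)P_\lambda[\varepsilon]P_\lambda[\tilde\varepsilon].
\end{equation*}
We claim that, whenever $[n]_q!(c_-;q)_n(c_+;q)_n\neq0$ and $\varepsilon,\tilde\varepsilon\in\mathcal{X}$,
\begin{subequations}
\begin{align}
(\varepsilon_r-\tilde\varepsilon_r)\,\mathcal{K}(\varepsilon,\tilde\varepsilon)&=0\qquad(1\leq r\leq n),\label{K:a}\\
\mathcal{K}(\varepsilon,\varepsilon)&=\Delta(m^n)P_{m^n}[\varepsilon]J[\varepsilon].\label{K:b}
\end{align}
\end{subequations}
For parameters in $\mathcal{D}_0$ the values $P_\lambda(\xi_\mu)$ are real. So both identities hold at the points $E(\xi_\mu)$, by Corollary \ref{rep:cor} and Proposition \ref{jac:prp}. After multiplication by $(c_-;q)_n(c_+;q)_n$, all their terms are polynomials over $K$. The claim thus follows from Proposition \ref{free:prp}(ii),(iii).

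Now let the parameters be unitary. The numbers $[n]_q!(c_-;q)_n=1/\Delta(0^n)$ and $[n]_q!(c_+;q)_n=1/\Delta(m^n)$ are nonzero, so the claim and Theorem \ref{complex:thm} apply. Let $\varepsilon\in\mathcal{X}$. Then $\psi_\varepsilon\neq0$ by \eqref{P0}. The polynomials $B_r$ and $P_\lambda$ have real coefficients, so $\bar\varepsilon\in\mathcal{X}$ and
\begin{equation*}
\mathcal{K}(\varepsilon,\bar\varepsilon)=(\psi_\varepsilon,\psi_\varepsilon)>0.
\end{equation*}
By \eqref{K:a} we conclude that $\varepsilon=\bar\varepsilon$. All $\psi_\varepsilon$ are therefore real. Now \eqref{K:a} says that they are orthogonal, and \eqref{K:b} is the norm formula \eqref{norm}.

Since the norm is positive, $J[\varepsilon]\neq0$. Every point of $\mathcal{X}$ thus has multiplicity one, whence $|\mathcal{X}|=\dim\mathcal{B}=D$. So the $\psi_\varepsilon$ form a basis. The eigenvalue equation follows from \eqref{pieri}.\qed

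\subsection{Proof of Theorem \ref{gaudin:thm}}
Formula \eqref{gaudin} follows from \eqref{norm} and Proposition \ref{jac:prp}. On $\mathcal{D}_{\mathrm{rep}}$, Corollary \ref{rep:cor} provides $D$ distinct points $E(\xi_\mu)\in\mathcal{X}$ with $\xi_\mu$ regular, and by Theorem \ref{main:thm} there are no others. They depend continuously on the parameters, by the implicit function theorem applied to \eqref{YY}.

Near any point of the open set $\mathcal{D}$, the $D$ simple solutions extend to $D$ distinct real-analytic branches, and these exhaust $\mathcal{X}$. The sets $\mathcal{X}$ therefore form a $D$-sheeted covering of $\mathcal{D}$. The base is contractible: first shrink $g_\pm$ and $c_\pm$ linearly to $0$, and then $q$. Hence the covering is trivial. Since $\mathcal{D}_{\mathrm{rep}}$ is connected, each sheet extends exactly one of the functions $E(\xi_\mu)$.\qed

\appendix

\section{The delta Bose gas on a Weyl alcove}\label{appA}
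The lemmas of Section \ref{sec4} apply directly in the continuum. Take $m=1$, $\hat R=R^\vee$ and
\begin{equation*}
\theta_{\alpha,k}(\vartheta):=2\arctan(\vartheta/\gamma_{\alpha,k}),
\end{equation*}
where the couplings $\gamma_{\alpha,k}>0$ depend only on the $W$-orbit of $V_{\alpha,k}$. Then
\begin{equation}\label{laplace}
-e^{i\theta(\vartheta)}=\frac{\vartheta-i\gamma}{\vartheta+i\gamma}=1-2\gamma\int_0^\infty e^{-\gamma r}e^{i\vartheta r}\,\mathrm{d}r.
\end{equation}

\begin{theorem}[Orthogonality and Norms]\label{cont:thm}
The functions $\Psi_{\zeta_\mu}$, with $\mu\in\hat{\mathcal{P}}$ dominant, form an orthogonal basis of $L^2(A)$, and
\begin{equation}\label{cont}
\int_A|\Psi_{\zeta_\mu}(y)|^2\,\mathrm{d}y=|W_0|\operatorname{vol}(A)\det\Theta'(\zeta_\mu).
\end{equation}
\end{theorem}

For $\gamma_{\alpha,k}=\gamma_\alpha$, the Bethe wave function of \cite{EOS,E} for the root system $\hat R$ is $|W_0|^{-1}\prod_{\alpha\in R^+}(1-i\gamma_\alpha/\langle\alpha,\xi\rangle)\,\Psi_\xi$, and $\Theta'$ is the Hessian of the convex function used there. Completeness was proved in \cite{E}. The orthogonality and formula \eqref{cont} are the conjectures stated in Section 2 of that paper.

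\begin{proof}
Let $f\in C_c^\infty(A)$. We put
\begin{equation*}
\hat f(\xi):=\int f(y)e^{i\langle\xi,y\rangle}\,\mathrm{d}y,\qquad F(\xi):=\overline{\hat f(\xi)}\int f(y)\Psi_\xi(y)\,\mathrm{d}y.
\end{equation*}
The functions $S_\sigma(\xi)$ and $\Theta(\xi)-\xi$ are bounded together with all their derivatives, and $\Theta'\geq1$. Hence $F$ and $(F/\det\Theta')\circ\Theta^{-1}$ are Schwartz functions. The covolume of $\hat{\mathcal{Q}}^\vee$ is $|W_0|\operatorname{vol}(A)$. Poisson summation and \eqref{unfold:a} give
\begin{equation}\label{poisson2}
\sum_{\Theta(\xi)\in2\pi\hat{\mathcal{P}}}\frac{F(\xi)}{|W_0|\operatorname{vol}(A)\det\Theta'(\xi)}=\sum_{w\in W}\int_V\overline{\hat f(\xi)}\int_Af(y)\mathbf{e}_w(\xi,y)\,\mathrm{d}y\,\frac{\mathrm{d}\xi}{(2\pi)^n}.
\end{equation}

By \eqref{laplace}, we have $S_w(\xi)=\int e^{i\langle\xi,\eta\rangle}\,\mathrm{d}\omega_w(\eta)$ for a finite signed measure $\omega_w$ on $\Gamma_w$. The term of index $w$ in \eqref{poisson2} is thus
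\begin{equation*}
\iint f(y)\overline{f(wy+\eta)}\,\mathrm{d}y\,\mathrm{d}\omega_w(\eta).
\end{equation*}
Points of $A$ have trivial stabilizer, so by Lemma \ref{sep:lem}(i) this vanishes for $w\neq1$. The right-hand side of \eqref{poisson2} therefore equals $\|f\|^2$.

If $\xi$ is fixed by a simple reflection $s\in W_0$, then $S_s(\xi)=-1$, and \eqref{unfold:b} gives $\Psi_\xi=0$. By \eqref{unfold:b} again, $\Psi_\xi=0$ on all chamber walls, and $\sum_\sigma F(\sigma^{-1}\xi)=|\int f\Psi_\xi|^2$. Let $U_\mu$ be $\Psi_{\zeta_\mu}$ divided by the square root of the right-hand side of \eqref{cont}. Replacing $f$ by $\bar f$, we have shown that $\sum_\mu|(f,U_\mu)|^2=\|f\|^2$. By density and polarization,
\begin{equation}\label{frame}
f=\sum_\mu(f,U_\mu)\,U_\mu\qquad\text{for all }f\in L^2(A).
\end{equation}

It remains to show that the $U_\mu$ are orthonormal. At $\xi=\zeta_\mu$, the function $\mathbf{e}_w$ depends only on $w'$, by \eqref{unfold:a}. Consider a wall of $A$ with reflection $s$, coupling $\gamma$ and inward normal $\beta\in R$. The terms of $\Psi_\xi$ can be grouped in pairs $\mathbf{e}_w+\mathbf{e}_{ws}$. With $\vartheta:=\langle\xi,w'\beta\rangle$, equations \eqref{cocycle} and \eqref{laplace} show that on the wall
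\begin{equation*}
(\partial_\beta-\gamma)(\mathbf{e}_w+\mathbf{e}_{ws})=\Bigl(i\vartheta-\gamma+\frac{\vartheta+i\gamma}{\vartheta-i\gamma}(-i\vartheta-\gamma)\Bigr)\mathbf{e}_w=0.
\end{equation*}
So all $U_\mu$ satisfy the same real Robin boundary conditions, and they are eigenfunctions of the Laplacian with eigenvalues $-|\zeta_\mu|^2$. By Green's formula, $(U_\nu,U_\mu)=0$ unless $|\zeta_\nu|=|\zeta_\mu|$. For $f=U_\nu$ the sum \eqref{frame} is therefore finite. The $U_\mu$ are linearly independent, because they are nonzero combinations of plane waves with disjoint sets of frequencies. Comparing coefficients gives $(U_\nu,U_\mu)=\delta_{\nu,\mu}$.
\end{proof}

\begin{thebibliography}{DEZ21}

\bibitem[BIK]{BIK} N.M. Bogoliubov, A.G. Izergin, and N.A. Kitanine, Correlation functions for a strongly correlated boson system, Nuclear Phys. B \textbf{516} (1998), 501--528.

\bibitem[BDM]{BDM} M.D. Bustamante, J.F. van Diejen, and A.C. de la Maza, Norm formulae for the Bethe Ansatz on root systems of small rank, J. Phys. A \textbf{41} (2008), 025202.

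\bibitem[D06]{D06} J.F. van Diejen, Diagonalization of an integrable discretization of the repulsive delta Bose gas on the circle, Comm. Math. Phys. \textbf{267} (2006), 451--476.

\bibitem[D22]{D22} J.F. van Diejen, Harmonic analysis of boxed hyperoctahedral Hall-Littlewood polynomials, J. Funct. Anal. \textbf{282} (2022), 109256.

\bibitem[D23]{D23} J.F. van Diejen, Spectral analysis of an open $q$-difference Toda chain with two-sided boundary interactions on the finite integer lattice, J. Spectr. Theory \textbf{13} (2023), 1261--1280.

\bibitem[D26]{D26} J.F. van Diejen, Gaudin's determinantal norm formula and Hall--Littlewood polynomials, arXiv:2611.30987.

\bibitem[DE17]{DE17} J.F. van Diejen and E. Emsiz, Orthogonality of Bethe Ansatz eigenfunctions for the Laplacian on a hyperoctahedral Weyl alcove, Comm. Math. Phys. \textbf{350} (2017), 1017--1067.

\bibitem[DE18]{DE18} J.F. van Diejen and E. Emsiz, Discrete Fourier transform associated with generalized Schur polynomials, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1902.08506.

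\bibitem[DE21]{DE21} J.F. van Diejen and E. Emsiz, Cubature rules from Hall-Littlewood polynomials, IMA J. Numer. Anal. \textbf{41} (2021); arXiv:2305.01282.

\bibitem[DEZ18]{DEZ18} J.F. van Diejen, E. Emsiz, and I.N. Zurri\'an, Completeness of the Bethe Ansatz for an open $q$-boson system with integrable boundary interactions, Ann. Henri Poincar\'e \textbf{19} (2018); arXiv:1611.05922.

\bibitem[DEZ21]{DEZ21} J.F. van Diejen, E. Emsiz, and I.N. Zurri\'an, Affine Pieri rule for periodic Macdonald spherical functions and fusion rings, Adv. Math. \textbf{392} (2021); arXiv:2305.01931.

\bibitem[Do]{Do} T.C. Dorlas, Orthogonality and completeness of the Bethe Ansatz eigenstates of the nonlinear Schroedinger model, Comm. Math. Phys. \textbf{154} (1993), 347--376.

\bibitem[E]{E} E. Emsiz, Completeness of the Bethe ansatz on Weyl alcoves, Lett. Math. Phys. \textbf{91} (2010); arXiv:1009.4487.

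\bibitem[EOS]{EOS} E. Emsiz, E.M. Opdam, and J.V. Stokman, Periodic integrable systems with delta-potentials, Comm. Math. Phys. \textbf{264} (2006), 191--225.

\bibitem[G]{G} M. Gaudin, \emph{The Bethe Wavefunction}, Cambridge University Press, 2014.

\bibitem[HO]{HO} G.J. Heckman and E.M. Opdam, Yang's system of particles and Hecke algebras, Ann. of Math. \textbf{145} (1997), 139--173.

\bibitem[Hu]{Hu} J.E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[K82]{Kp} V.E. Korepin, Calculation of norms of Bethe wave functions, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem[K13]{Kf} C. Korff, Cylindric versions of specialised Macdonald functions and a deformed Verlinde algebra, Comm. Math. Phys. \textbf{318} (2013), 173--246.

\bibitem[LSW]{LSW} Z. Liu, A. Saenz, and D. Wang, Integral formulas of ASEP and $q$-TAZRP on a ring, Comm. Math. Phys. \textbf{379} (2020); arXiv:1905.02987.

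\bibitem[M72]{M72} I.G. Macdonald, The Poincar\'e series of a Coxeter group, Math. Ann. \textbf{199} (1972), 161--174.

\bibitem[M95]{M95} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

\bibitem[M00]{M00} I.G. Macdonald, Orthogonal polynomials associated with root systems, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art. B45a.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov, and A. Varchenko, Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum, Comm. Math. Phys. \textbf{288} (2009), 1--42.

\bibitem[TW]{TW} C.A. Tracy and H. Widom, Integral formulas for the asymmetric simple exclusion process, Comm. Math. Phys. \textbf{279} (2008), 815--844.

\bibitem[Ts]{Ts} N.V. Tsilevich, Quantum inverse scattering method for the $q$-boson model and symmetric functions, Funct. Anal. Appl. \textbf{40} (2006), 207--217.

\bibitem[YY]{YY} C.N. Yang and C.P. Yang, Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction, J. Math. Phys. \textbf{10} (1969), 1115--1122.

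\end{thebibliography}

\end{document}
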